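\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ric}{\operatorname{Ric}}
\title[A nonlinear Payne--Weinberger theorem]{A nonlinear Payne--Weinberger theorem for the Lin--Ni problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a compact $n$-manifold with convex or empty boundary, diameter $D$ and $\Ric\ge K$, we show that every positive Neumann solution of $-\Delta u+\lambda u=u^p$ is constant if $(p-1)\lambda\le\pi^2/D^2+K/2$ and $1<p\le3(n+1)/(3n-5)$. The constant $\pi^2$ is optimal already for convex Euclidean domains, and no minimality or stability is assumed. For $K=0$ and large $n$, the conclusion holds for all $p\le1+4/n$. In each dimension up to $23$ it fails for some subcritical exponents. The proofs rest on a reduction that turns any nonconstant solution into a monotone solution on a weighted interval of length at most $D$.
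\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M^n,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ and diameter $D$. Its boundary is either empty or convex, meaning that $\mathrm{II}\ge0$ for the outward normal $\nu$, and
\begin{equation}\label{eq:ric}
\Ric\ge Kg,\qquad K\in\mathbb R.
\end{equation}
Smooth bounded convex domains in $\mathbb R^n$ are the main example. The Lin--Ni problem asks for which $\lambda>0$ the constant is the only positive solution of
\begin{equation}\label{eq:LN}
-\Delta u+\lambda u=u^p\quad\text{in }M,\qquad
\partial_\nu u=0\quad\text{on }\partial M.
\end{equation}
The constant loses stability when $(p-1)\lambda$ passes the first nonzero Neumann eigenvalue $\mu_1$. We show that the classical lower bound for $\mu_1$ in terms of $D$ also excludes all nonconstant solutions of the nonlinear equation. We then estimate from both sides the range of exponents for which this is true.

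\subsection{The sharp diameter bound}
Put
\[
p_n=\frac{3(n+1)}{3n-5},
\]
so that $p_2=9$, $p_3=3$ and $p_4=15/7$. This is below the Sobolev exponent $p_S(n)=(n+2)/(n-2)$, where $p_S(2)=\infty$.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be compact and connected, with convex or empty boundary, diameter $D$ and $\Ric\ge Kg$. If
\begin{equation}\label{eq:threshold}
1<p\le p_n,\qquad 0<(p-1)\lambda\le\frac{\pi^2}{D^2}+\frac K2,
\end{equation}
then every positive smooth solution of \eqref{eq:LN} is constant.
For each such $n$ and $p$, the number $\pi^2$ cannot be increased, even for convex domains in $\mathbb R^n$.
\end{theorem}

For example, the cubic equation on a smooth convex domain in $\mathbb R^2$ or $\mathbb R^3$ has no nonconstant positive solution when $\lambda D^2\le\pi^2/2$, and this bound is the best possible. Theorem~\ref{thm:general} gives the same conclusion for a class of sources that includes sums of powers and $u\log u$.

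For subcritical $p$, Lin, Ni and Takagi \cite{LNT} prove that positive solutions on a bounded domain are constant when $\lambda$ is small. Lin and Ni \cite{LN} ask whether this persists for other exponents. Explicit thresholds have come from integral identities. For $K>0$ and subcritical $p$, Bidaut-V\'eron and V\'eron \cite{BVV} obtain rigidity on closed manifolds when $(p-1)\lambda\le nK/(n-1)$, which is the nonlinear form of the Lichnerowicz bound. Licois and V\'eron \cite{LV} extend the range to
\begin{equation}\label{eq:LV}
(p-1)\lambda<(1-\theta)\mu_1+\theta\,\frac{nK}{n-1},
\qquad \theta=\frac{(n-1)^2p}{n(n+2)+p}.
\end{equation}
Dolbeault, Esteban and Loss \cite{DEL} refine this by a nonlinear flow, and Dolbeault and Kowalczyk \cite{DK} treat convex Euclidean domains.

On the linear side, $\mu_1\ge\pi^2/D^2$ for $K=0$ is due to Payne and Weinberger \cite{PW} and to Zhong and Yang \cite{ZY}. The bound $\mu_1\ge\pi^2/D^2+K/2$ is due to Shi and Zhang \cite{SZ}; see also \cite{AC}. For $K=0$, inserting the linear bound into \eqref{eq:LV} loses the factor $1-\theta$, which is $1/3$ when $n=p=3$. Theorem~\ref{thm:main} removes this loss. On a particular manifold with $\mu_1$ much larger than $\pi^2/D^2$, condition \eqref{eq:LV} can still be the better one.

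\subsection{The range of exponents}
As $n\to\infty$, the interval $(1,p_n]$ is asymptotically two thirds of the subcritical interval. A finer argument covers all but a fraction $2/n$ of it.

\begin{theorem}\label{thm:high}
There is an absolute constant $n_0$ with the following property. Let $(M^n,g)$ be as in Theorem~\ref{thm:main}, with $K=0$ and $n\ge n_0$. If
\[
1<p\le1+\frac4n,\qquad 0<(p-1)\lambda\le\frac{\pi^2}{D^2},
\]
then every positive smooth solution of \eqref{eq:LN} is constant.
\end{theorem}

The exponent cannot be raised to $p_S(n)=1+4/(n-2)$. At that value Wang, Wei and Yan \cite{WWY} construct nonconstant solutions for small $\lambda$ in certain convex domains of dimension $n\ge4$. In low dimensions an obstruction appears earlier. Set
\[
c_*=\frac{1024}{27\pi^2}=3.842\ldots,\qquad
p_n^*=\frac{3(n+1)}{c_*(n-1)-(n+1)}.
\]
Replacing $c_*$ by $4$ in this formula gives $p_n$.

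\begin{theorem}\label{thm:failure}
Let $n\ge2$ and $p>p_n^*$. There are a smooth metric on the closed $n$-ball, with nonnegative sectional curvature and convex boundary, and a number $\lambda>0$ with $(p-1)\lambda<\pi^2/D^2$, for which \eqref{eq:LN} has a nonconstant positive solution.
\end{theorem}

One has $p_n^*<p_S(n)$ exactly when $n\le23$, and
\[
p_2^*\approx10.68,\qquad p_3^*\approx3.26,\qquad p_4^*\approx2.30.
\]
Thus in dimension three the sharp bound holds for $p\le3$ and fails for $p\ge3.26$. We do not determine the exact largest exponent in any dimension, and we do not compute $n_0$.

\subsection{Reduction to an interval}
Theorems~\ref{thm:main} and~\ref{thm:high} follow from a statement about the general equation
\begin{equation}\label{eq:general}
-\Delta u=f(u)\quad\text{in }M,\qquad
\partial_\nu u=0\quad\text{on }\partial M.
\end{equation}
Functions of locally bounded variation are taken right-continuous, and $dh$ denotes the distributional derivative of $h$.

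\begin{theorem}\label{thm:reduction}
Let $(M^n,g)$ be as in Theorem~\ref{thm:main}. Let $u\in C^3(M)$ be a nonconstant solution of \eqref{eq:general}, where $f$ is $C^1$ on the range of $u$. There exist $\ell\in(0,D]$, $U\in C^1([0,\ell])\cap C^{1,1}_{\rm loc}((0,\ell))$ and $h\in BV_{\rm loc}((0,\ell))$ such that
\[
U(0)=\min u,\quad U(\ell)=\max u,\quad U'(0)=U'(\ell)=0,\quad U'>0\text{ on }(0,\ell),
\]
and
\begin{equation}\label{eq:profile}
U''+hU'+f(U)=0\quad\text{a.e.},\qquad
dh\le-\Bigl(\frac{h^2}{n-1}+K\Bigr)dt.
\end{equation}
Moreover $|\nabla u|\le U'(U^{-1}(u))$ on $M$.
\end{theorem}

The inequality in \eqref{eq:profile} is the curvature-dimension condition $CD(K,n)$ for the density $\exp\int h$. The same weighted intervals occur in needle decompositions \cite{PW,Kl}. Those decompositions transfer integral inequalities to one dimension, but the restriction of a solution to a needle need not solve an equation.

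Comparing $|\nabla u|$ with the slope of a one-dimensional model at the same height goes back to Kr\"oger \cite{Kr} and Bakry--Qian \cite{BQ} for eigenfunctions. Andrews and Xiong \cite{AX} and Sun \cite{Sun} prove such comparisons for nonlinear equations by deforming a family of radial barriers. We use the same type of computation at a touching point, and equality in \eqref{eq:Psi} below is the equation for the squared slope of a radial solution in \cite[Lemma~3.3]{Sun}. Here the model is built from $u$ itself, by maximizing $|\nabla u|$ on each level set. It therefore satisfies both Neumann conditions automatically, and no hypothesis on radial solutions is needed.

\section{The gradient profile}\label{sec:profile}
From now on $k=n-1$. In this section $u$ and $f$ are as in Theorem~\ref{thm:reduction}. Write
\[
m_-=\min u,\qquad m_+=\max u,\qquad W=|\nabla u|^2,
\]
and define
\[
\Psi(s)=\max_{\{u=s\}}W,\qquad m_-\le s\le m_+.
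\]

\subsection{Positivity and semiconvexity}
\begin{lemma}\label{lem:semiconvex}
The function $\Psi$ is continuous on $[m_-,m_+]$ and vanishes at both endpoints. It is positive and locally semiconvex on $(m_-,m_+)$.
\end{lemma}
\begin{proof}
Compactness of $M$ makes $\Psi$ upper semicontinuous. The gradient vanishes at every extremum of $u$; at a boundary extremum this uses the Neumann condition. Hence $\Psi(m_\pm)=0$, and $\Psi$ is continuous at $m_\pm$.

Fix $s_0\in(m_-,m_+)$ and suppose first that $f(s_0)\ge0$. On $\{u>s_0\}$,
\[
\Delta(u-s_0)\le f(s_0)-f(u)\le(\max|f'|)(u-s_0).
\]
The interior of $M$ is connected and meets both $\{u>s_0\}$ and $\{u<s_0\}$. So there is a small interior geodesic ball contained in $\{u>s_0\}$ whose boundary meets $\{u=s_0\}$. By Hopf's lemma, $\nabla u\ne0$ at a contact point. If $f(s_0)<0$, apply the same argument to $s_0-u$. In both cases $\Psi(s_0)>0$.

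On $\{W>0\}$ consider the vector field $X=\nabla u/W$, which is tangent to $\partial M$. We have $Xu=1$ and $XW=2\nabla^2u(\nabla u,\nabla u)/W$. Thus
\[
|XW|\le L,\qquad |X(XW)|\le L/W,
\]
for a constant $L$ depending only on $\|u\|_{C^3}$. Choose $x_0$ with $u(x_0)=s_0$ and $W(x_0)=\Psi(s_0)$, and let $\gamma$ be the integral curve of $X$ with $\gamma(s_0)=x_0$. It exists for $|s-s_0|\le\Psi(s_0)/(2L)$, and there $W(\gamma(s))\ge\Psi(s_0)/2$ and $u(\gamma(s))=s$. Consequently
\begin{equation}\label{eq:support}
\Psi\ge W\circ\gamma\ \text{ near }s_0,\qquad
\Psi(s_0)=W(\gamma(s_0)),\qquad
(W\circ\gamma)''\ge-\frac{2L}{\Psi(s_0)}.
\end{equation}
This gives lower semicontinuity at $s_0$, so $\Psi$ is continuous. On a compact subinterval of $(m_-,m_+)$ it has a positive minimum, and the lower bound for the second derivative in \eqref{eq:support} is then uniform in $s_0$. Hence $\Psi$ is semiconvex on that subinterval.
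\end{proof}

\subsection{The differential inequality}
By Lemma~\ref{lem:semiconvex}, the right derivative $\Psi'$ has locally bounded variation, and the singular part of the measure $\Psi''$ is nonnegative.

\begin{lemma}\label{lem:Psi}
In the sense of measures on $(m_-,m_+)$,
\begin{equation}\label{eq:Psi}
\Psi(\Psi''+2f')\ge\frac12\Psi'(\Psi'+2f)+\frac1{2k}(\Psi'+2f)^2+2K\Psi.
\end{equation}
\end{lemma}
\begin{proof}
Since the singular part of $\Psi''$ is nonnegative, it suffices to prove \eqref{eq:Psi} at each point $s_0$ where $\Psi$ has a second-order Taylor expansion. Let $\varphi$ be the Taylor polynomial plus $\eta(s-s_0)^2$, with $\eta>0$. Choose $x_0\in\{u=s_0\}$ with $W(x_0)=\Psi(s_0)$. Then $P=W-\varphi(u)$ has a local maximum at $x_0$.

We claim that $\nabla P(x_0)=0$ and $\nabla^2P(x_0)\le0$. This is clear at an interior point. On the boundary, the Neumann condition gives
\[
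\partial_\nu P=-2\,\mathrm{II}(\nabla u,\nabla u)\le0,
\]
while maximality gives $\partial_\nu P(x_0)\ge0$. Hence the full gradient vanishes at $x_0$. Taylor's formula now gives $\nabla^2P(e,e)\le0$ for every inward vector $e$, and therefore for every $e$.

Take an orthonormal frame at $x_0$ with $e_1=\nabla u/|\nabla u|$. From $\nabla P=0$ and the equation,
\[
u_{11}=\frac{\varphi'}2,\qquad
\sum_{\alpha=2}^nu_{\alpha\alpha}=-\frac{\varphi'+2f}2.
\]
Thus $2|\nabla^2u|^2\ge\frac12(\varphi')^2+\frac1{2k}(\varphi'+2f)^2$. Bochner's formula and \eqref{eq:ric} yield
\begin{align*}
0\ge\Delta P
&=2|\nabla^2u|^2+2\Ric(\nabla u,\nabla u)-(\varphi''+2f')W+\varphi'f\\
&\ge\frac12\varphi'(\varphi'+2f)+\frac1{2k}(\varphi'+2f)^2+2K\varphi-(\varphi''+2f')\varphi.
\end{align*}
Let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $m_-<s_1<s_2<m_+$ and $\tilde u=\min\{s_2,\max\{s_1,u\}\}$. Since $W\le\Psi(u)$, the function $\int_{s_1}^{\tilde u}\Psi^{-1/2}\,ds$ is $1$-Lipschitz on $M$. Its oscillation is at most $D$, so
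\[
\ell:=\int_{m_-}^{m_+}\frac{ds}{\sqrt{\Psi(s)}}\le D.
\]
Let $U$ be the inverse of $s\mapsto\int_{m_-}^s\Psi^{-1/2}$. Then $U'=\sqrt{\Psi(U)}$. This gives the gradient bound, and Lemma~\ref{lem:semiconvex} gives the stated regularity and endpoint values. Also $U''=\Psi'(U)/2$ almost everywhere. Put
\[
H=-\frac{\Psi'+2f}{2\sqrt\Psi},\qquad h=H\circ U.
\]
The equation in \eqref{eq:profile} holds by definition. By \eqref{eq:Psi},
\[
H'=-\frac{\Psi''+2f'}{2\sqrt\Psi}+\frac{\Psi'(\Psi'+2f)}{4\Psi^{3/2}}
\le-\frac1{\sqrt\Psi}\Bigl(\frac{H^2}k+K\Bigr)
\]
as measures. Integrating over an interval and substituting $s=U(t)$ gives the inequality in \eqref{eq:profile}.
\end{proof}

\section{Riccati comparison and rigidity}\label{sec:rigidity}
\subsection{A Riccati inequality}
Suppose that $f\in C^1((0,\infty))$ satisfies
\begin{equation}\label{eq:structure}
f'(s)\le p\,\frac{f(s)}s+\Lambda\qquad(s>0)
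\end{equation}
for some $p>0$ and $\Lambda\in\mathbb R$. The source $f(s)=\sum_ia_is^{q_i}-\lambda s$, with $a_i\ge0$ and $q_i\le p$, satisfies this with $\Lambda=(p-1)\lambda$. The source $f(s)=\Lambda s\log s$ satisfies it with $p=1$.

Let $u$ be a nonconstant positive solution of \eqref{eq:general}, and take $\ell,U,h$ from Theorem~\ref{thm:reduction}. On $(0,\ell)$ define
\begin{equation}\label{eq:zeta}
b=\frac p3,\qquad y=\frac{U'}U,\qquad z=\frac{f(U)}{U'},\qquad
\zeta=z+\frac h2+by.
\end{equation}
We also use the nonnegative measure $\sigma=-dh-(h^2/k+K)\,dt$ and the quadratic form
\begin{equation}\label{eq:Q}
\mathcal Q(h,y)=\frac{k+2}{4k}h^2+2b\,hy+b(b+1)y^2.
\end{equation}
Its determinant is $b\bigl(k+2-(3k-2)b\bigr)/(4k)$. Thus $\mathcal Q$ is positive definite for $0<p<p_n$ and semidefinite for $p=p_n$.

If $\rho=\exp\int h$, then $-\zeta$ is the logarithmic derivative of $\rho^{1/2}U^{-p/3}U'$. The factor $\rho^{1/2}$ is the substitution of Payne and Weinberger \cite{PW}. The fraction $1/3$ is familiar from the one-dimensional integration by parts used by \'Emery and Yukich \cite{EY} on the circle.

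\begin{lemma}\label{lem:riccati}
On $(0,\ell)$,
\begin{equation}\label{eq:riccati}
d\zeta\le\Bigl(\zeta^2+\Lambda-\frac K2-\mathcal Q(h,y)\Bigr)dt-\frac\sigma2.
\end{equation}
Moreover $\liminf_{t\downarrow0}\zeta=-\infty$ and $\limsup_{t\uparrow\ell}\zeta=+\infty$.
\end{lemma}
\begin{proof}
The functions $y$ and $z$ are locally Lipschitz, and $U''=-(h+z)U'$. Since $f(U)/U=zy$, condition \eqref{eq:structure} gives, almost everywhere,
\begin{equation}\label{eq:yz}
y'=-y(h+z+y),\qquad
z'=f'(U)+z(h+z)\le3bzy+\Lambda+z(h+z).
\end{equation}
Therefore
\[
d\zeta\le\Bigl(z^2+zh+2bzy-\frac{h^2}{2k}-bhy-by^2+\Lambda-\frac K2\Bigr)dt-\frac\sigma2.
\]
Comparing with
\[
\zeta^2=z^2+zh+2bzy+\frac{h^2}4+bhy+b^2y^2
\]
proves \eqref{eq:riccati}.

For the endpoints, write $\zeta=-(\log U')'-h/2+by$. The function $y$ is bounded. Since $h+Kt$ is nonincreasing, $h$ is bounded below on $(0,\ell/2]$ and above on $[\ell/2,\ell)$. Hence
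\[
\int_t^{\ell/2}\zeta\le\log U'(t)+C\quad(t<\ell/2),\qquad
\int_{\ell/2}^t\zeta\ge-\log U'(t)-C\quad(t>\ell/2).
\]
Both assertions follow from $U'(0)=U'(\ell)=0$.
\end{proof}

\begin{lemma}\label{lem:angle}
Suppose that $d\zeta\le(\zeta^2+\omega^2)\,dt$ on $(0,\ell)$ for some $\omega>0$. Then
\begin{equation}\label{eq:angle}
0\le\omega t-\frac\pi2-\arctan\frac{\zeta(t)}\omega\le\omega\ell-\pi
\qquad(0<t<\ell).
\end{equation}
In particular $\omega\ell\ge\pi$, and equality forces $\zeta=-\omega\cot\omega t$.
\end{lemma}
\begin{proof}
The singular part of $d\zeta$ is nonpositive and $\arctan$ is increasing. The chain rule for $BV$ functions \cite[Section~3.10]{AFP} therefore gives $d\arctan(\zeta/\omega)\le\omega\,dt$. So the middle expression in \eqref{eq:angle} is nondecreasing and has limits at both endpoints. By Lemma~\ref{lem:riccati}, these limits are $0$ and $\omega\ell-\pi$.
\end{proof}

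\begin{theorem}\label{thm:general}
Let $(M^n,g)$ be as in Theorem~\ref{thm:main}. Suppose that $f$ satisfies \eqref{eq:structure} with $0<p\le p_n$ and $\Lambda\le\pi^2/D^2+K/2$. Then every positive $C^3$ solution of \eqref{eq:general} is constant.
\end{theorem}
\begin{proof}
Suppose that $u$ is nonconstant, and put $\omega=\pi/D$. Since $\mathcal Q\ge0$, inequality \eqref{eq:riccati} allows us to apply Lemma~\ref{lem:angle}. As $\ell\le D$, we obtain $\omega\ell=\pi$ and $\zeta'=\zeta^2+\omega^2$. Returning to \eqref{eq:riccati}, we find
\[
\sigma=0,\qquad \mathcal Q(h,y)=0\quad\text{a.e.}
\]
If $p<p_n$, this contradicts $y>0$. If $p=p_n$, the null direction of $\mathcal Q$ gives $h=-(b+1)y$. Thus $h$ is negative on $(0,\ell)$ and tends to zero at both ends. But $\sigma=0$ says that $h$ solves the autonomous equation $h'=-h^2/k-K$, so $h$ is monotone. This is again a contradiction.
\end{proof}

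\subsection{High dimensions}
For $p>p_n$ the form $\mathcal Q$ takes negative values. When $p\le1+4/n$, its negative part is of order $1/n$ and is confined to directions near $h=-4y/3$. We first bound $y$ independently of $n$, and then show that a profile cannot stay near this direction.

\begin{lemma}\label{lem:slope}
Let $K=0$, $D=\pi$, $p_n<p\le1+4/n$ and $f(s)=\lambda(s^p-s)$, where $0<\Lambda=(p-1)\lambda\le1$. Let $y$ attain its maximum $A$ at $t_0$. With $C_0=\pi e^{2\pi}$ and $\delta=1/(8C_0)$,
\[
A\le6C_0,\qquad \delta\le t_0\le\ell-\delta.
\]
\end{lemma}
\begin{proof}
Put $F=f(U)/U=\lambda(U^{p-1}-1)$. Then
\begin{equation}\label{eq:yF}
y'=-hy-y^2-F,\qquad F'=\bigl((p-1)F+\Lambda\bigr)y.
\end{equation}
The function $G=-y'/y=h+y+F/y$ can jump only downward, and maximality gives $G(t_0-)\le0\le G(t_0+)$. Hence $G$ and $h$ are continuous at $t_0$, and
\begin{equation}\label{eq:h0}
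h(t_0)=-A-\frac{F_0}A,\qquad F_0=F(t_0).
\end{equation}
By \eqref{eq:yF}, the derivative of $y+F/y$ tends to $(p-1)F_0+\Lambda$ as $t\to t_0$. If $h(t_0)^2/k$ exceeded this number, then $G$ would be negative just to the right of $t_0$, and $y$ would exceed $A$. Therefore
\[
\Bigl(A+\frac{F_0}A\Bigr)^2\le k+4\alpha F_0,\qquad \alpha=\frac{k(p-1)}4.
\]
Completing the square gives
\[
\Bigl(\frac{F_0}A+(1-2\alpha)A\Bigr)^2+4\alpha(1-\alpha)A^2\le k.
\]
The assumptions on $p$ give $2/3<\alpha\le k/n$. Thus $\alpha(1-\alpha)\ge k/n^2$ and $A\le n/2$.

Since $\int_Mf(u)=0$, the profile takes the value $1$. Hence $|\log U|\le\pi A$ and $(p-1)|\log U|\le2\pi$. It follows that
\[
|F|\le\Lambda e^{2\pi}|\log U|\le C_0A.
\]
Since $h$ is nonincreasing, \eqref{eq:h0} now gives
\begin{equation}\label{eq:h-sides}
h\ge-A-C_0\ \text{ on }(0,t_0],\qquad
h\le-A+C_0\ \text{ on }[t_0,\ell).
\end{equation}
For $t>t_0$ we obtain $y'\ge y(A-C_0-y)-C_0A$. At $y=A/2$ the right side equals $A(A-6C_0)/4$. If $A>6C_0$, then $y$ could not descend from $A$ to $y(\ell)=0$. So $A\le6C_0$.

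Finally, \eqref{eq:yF} and \eqref{eq:h-sides} give $y'\le8C_0A$ before $t_0$ and $y'\ge-8C_0A$ after $t_0$. As $y$ vanishes at both ends, $t_0$ is at distance at least $\delta$ from each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Suppose that nonconstant solutions exist along a sequence $n\to\infty$. By Theorem~\ref{thm:general}, $p>p_n$. After scaling the metric and multiplying $u$ by a constant, we are in the setting of Lemma~\ref{lem:slope}. All implied constants below are independent of $n$.

Put $w=h+4y/3$. Since $b=1/3+O(1/n)$,
\[
\mathcal Q(h,y)=\frac14w^2+O(1/n)(w^2+y^2).
\]
For large $n$ this gives $\mathcal Q\ge w^2/8-\varepsilon$, where $\varepsilon=C_1A^2/n$ and $C_1$ is absolute. Lemma~\ref{lem:slope} shows that $\varepsilon\to0$. By \eqref{eq:riccati},
\begin{equation}\label{eq:riccati-high}
d\zeta\le\Bigl(\zeta^2+1+\varepsilon-\frac{w^2}8\Bigr)dt-\frac\sigma2.
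\end{equation}
Apply Lemma~\ref{lem:angle} with $\omega=\sqrt{1+\varepsilon}$. Since $\ell\le\pi$, we obtain $\ell=\pi+O(\varepsilon)$ and $\arctan(\zeta/\omega)=t-\pi/2+O(\varepsilon)$ uniformly. For large $n$, the interval $I=[\delta,\pi-\delta]$ lies in $(0,\ell)$ and contains $t_0$, and
\begin{equation}\label{eq:cot}
\zeta=-\cot t+O(\varepsilon)\quad\text{on }I.
\end{equation}
Now integrate \eqref{eq:riccati-high} from $\delta$ to $\pi-\delta$. Since $(-\cot t)'=\cot^2t+1$, equation \eqref{eq:cot} yields
\[
\int_Iw^2\,dt+\sigma\bigl((\delta,\pi-\delta]\bigr)=O(A^2/n).
\]
In particular $\|h\|_{L^2(I)}=O(A)$, and
\[
\operatorname*{osc}_Ih
=\sigma\bigl((\delta,\pi-\delta]\bigr)+\frac1k\int_Ih^2\,dt=O(A^2/n).
\]
As $A$ is bounded, the distance in $L^2(I)$ from $y/A=3(w-h)/(4A)$ to the constant functions tends to zero.

On the other hand, \eqref{eq:zeta} and \eqref{eq:yz} give
\[
(\log y)'=-\zeta-\frac w2+\Bigl(b-\frac13\Bigr)y\longrightarrow\cot t
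\quad\text{in }L^1(I).
\]
Because $y(t_0)=A$, it follows that $y/A=\sin t/\sin t_0+o(1)$ uniformly on $I$. The distance from $\sin t/\sin t_0$ to the constants is at least that of $\sin t$, which is positive. This contradiction proves the theorem.
\end{proof}

\section{Nonconstant solutions}\label{sec:examples}
\subsection{Above the linear threshold}
The following observation is classical; see \cite{LNT,DK}.

\begin{proposition}\label{prop:linear}
If $1<p<p_S(n)$ and $(p-1)\lambda>\mu_1$, then \eqref{eq:LN} has a nonconstant positive solution.
\end{proposition}
\begin{proof}
By compactness of the Sobolev embedding, the quotient
\[
J(v)=\|v\|_{p+1}^{-2}\int_M\bigl(|\nabla v|^2+\lambda v^2\bigr)
\]
has a nonnegative minimizer. It is positive and smooth, and a multiple of it solves \eqref{eq:LN}. Let $\varphi$ be an eigenfunction for $\mu_1$ whose square has mean value one. Then
\[
\frac{J(1+t\varphi)}{J(1)}=1+\frac{\mu_1-(p-1)\lambda}{\lambda}\,t^2+o(t^2),
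\]
so the minimizer is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:general} for $f(s)=s^p-\lambda s$. For the second, take smooth convex domains approximating the box $(0,1)\times(0,\eta)^{n-1}$. Testing with $\cos\pi x_1$ minus its mean value shows that $\mu_1D^2\le\pi^2+o(1)$ as the approximation improves and $\eta\downarrow0$. Since $p_n<p_S(n)$, Proposition~\ref{prop:linear} gives nonconstant solutions with $(p-1)\lambda D^2$ arbitrarily close to $\pi^2$.
\end{proof}

\subsection{Thin capped cones}
On a cone the inequality \eqref{eq:riccati} is an identity. We use it to compute the length of a small monotone solution, and then close the narrow end of the cone.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Take $\lambda=1/(p-1)$ and $f(s)=\lambda(s^p-s)$, so that \eqref{eq:structure} holds with equality and $\Lambda=1$. For $\tau>0$ put
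\[
E(\tau)=\int_0^\pi\mathcal Q(\tau,-\sin t)\sin^2t\,dt
=\frac{\pi(k+2)}{8k}\tau^2-\frac{8b}3\tau+\frac{3\pi}8b(b+1).
\]
This is negative for some $\tau>0$ exactly when $(k+2)(b+1)<c_*kb$, that is, when $p>p_n^*$. Fix such a $\tau$.

For small $\varepsilon>0$, let $\phi(t)=1+\tau\varepsilon t/k$ and $h=k\phi'/\phi$, so that $h'=-h^2/k$. Let $V$ solve
\[
V''+hV'+f(V)=0,\qquad V(0)=1+\varepsilon,\quad V'(0)=0.
\]
Smooth dependence on $\varepsilon$ gives $V=1+\varepsilon\cos t+O(\varepsilon^2)$ in $C^2([0,2\pi])$. The first positive zero $\ell_\varepsilon$ of $V'$ is therefore simple and tends to $\pi$.

Define $y,z,\zeta$ on $(0,\ell_\varepsilon)$ by \eqref{eq:zeta}, with $V$ in place of $U$. The derivation of \eqref{eq:riccati} does not use the sign of the derivative, and each step is now an equality. Thus $\zeta'=\zeta^2+1-\mathcal Q(h,y)$. Since $f(V(0))>0>f(V(\ell_\varepsilon))$ and $V'<0$, the angle $\vartheta=\arctan\zeta$ tends to $-\pi/2$ at $0$ and to $\pi/2$ at $\ell_\varepsilon$. It satisfies
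\[
\vartheta'=1-\mathcal Q(h,y)\cos^2\vartheta,\qquad
\mathcal Q(h,y)=\varepsilon^2\mathcal Q(\tau,-\sin t)+O(\varepsilon^3).
\]
Hence $\vartheta=t-\pi/2+O(\varepsilon^2)$, and integration gives
\[
\ell_\varepsilon=\pi+\varepsilon^2E(\tau)+O(\varepsilon^3).
\]
Fix $\varepsilon$ so small that $\ell_\varepsilon<\pi$ and $V>0$ on $[0,2\pi]$.

For small $\eta>0$, round off the corner of $\min\{t,\eta\phi(t)\}$. This gives a smooth concave increasing function $\phi_\eta$ equal to $t$ near $0$ and to $\eta\phi$ for $t\ge2\eta$. The metric
\[
g_\eta=dt^2+\phi_\eta(t)^2g_{\mathbb S^k}
\]
is smooth at the pole. Since $\phi_\eta''\le0$ and $0<\phi_\eta'\le1$, it has nonnegative sectional curvature, and the balls about the pole have convex boundary.

The regular radial solution $V_\eta$ of $-\Delta V_\eta=f(V_\eta)$ with central value $1+\varepsilon$ satisfies
\[
V_\eta'(t)=-\int_0^t\Bigl(\frac{\phi_\eta(r)}{\phi_\eta(t)}\Bigr)^kf(V_\eta(r))\,dr,
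\]
and $V$ satisfies the same equation with $\phi$ in place of $\phi_\eta$. Both kernels take values in $[0,1]$, and they agree for $r\ge2\eta$. Gronwall's inequality gives $V_\eta\to V$ in $C^1([0,2\pi])$ as $\eta\downarrow0$. Since $V'$ changes sign at $\ell_\varepsilon$, there are radii $r_\eta\to\ell_\varepsilon$ with $V_\eta'(r_\eta)=0$.

Let $M$ be the closed ball of radius $r_\eta$ about the pole. Any two of its points can be joined by a radial segment followed by an arc in a sphere $\{t=\text{const}\}$. Therefore
\[
D\le r_\eta+\pi\phi_\eta(r_\eta)<\pi
\]
for small $\eta$. The function $\lambda^{1/(p-1)}V_\eta$ is a nonconstant positive solution of \eqref{eq:LN} on $M$, and $(p-1)\lambda=1<\pi^2/D^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

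\bibitem{AC} B. Andrews and J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, \emph{Anal. PDE} 6 (2013), 1013--1024.

\bibitem{AX} B. Andrews and C. Xiong, Gradient estimates via two-point functions for elliptic equations on manifolds, \emph{Adv. Math.} 349 (2019), 1151--1197.

\bibitem{BQ} D. Bakry and Z. Qian, Some new results on eigenvectors via dimension, diameter, and Ricci curvature, \emph{Adv. Math.} 155 (2000), 98--153.

\bibitem{BVV} M.-F. Bidaut-V\'eron and L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, \emph{Invent. Math.} 106 (1991), 489--539.

\bibitem{DEL} J. Dolbeault, M. J. Esteban and M. Loss, Nonlinear flows and rigidity results on compact manifolds, \emph{J. Funct. Anal.} 267 (2014), 1338--1363.

\bibitem{DK} J. Dolbeault and M. Kowalczyk, Uniqueness and rigidity in nonlinear elliptic equations, interpolation inequalities, and spectral estimates, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 26 (2017), 949--977.

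\bibitem{EY} M. \'Emery and J. E. Yukich, A simple proof of the logarithmic Sobolev inequality on the circle, in \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247, Springer, 1987, 173--175.

\bibitem{Kl} B. Klartag, Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017), no. 1180.

\bibitem{Kr} P. Kr\"oger, On the spectral gap for compact manifolds, \emph{J. Differential Geom.} 36 (1992), 315--330.

\bibitem{LV} J. R. Licois and L. V\'eron, A class of nonlinear conservative elliptic equations in cylinders, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 26 (1998), 249--283.

\bibitem{LN} C.-S. Lin and W.-M. Ni, On the diffusion coefficient of a semilinear Neumann problem, in \emph{Calculus of Variations and Partial Differential Equations (Trento, 1986)}, Lecture Notes in Math. 1340, Springer, 1988, 160--174.

\bibitem{LNT} C.-S. Lin, W.-M. Ni and I. Takagi, Large amplitude stationary solutions to a chemotaxis system, \emph{J. Differential Equations} 72 (1988), 1--27.

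\bibitem{PW} L. E. Payne and H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, \emph{Arch. Rational Mech. Anal.} 5 (1960), 286--292.

\bibitem{SZ} Y. Shi and H. Zhang, Lower bounds for the first eigenvalue on compact manifolds, \emph{Chinese Ann. Math. Ser. A} 28 (2007), 863--866.

\bibitem{Sun} L. Sun, Sharp gradient comparison and rigidity for semilinear equations on manifolds, arXiv:2610.34207 (2026).

\bibitem{WWY} L. Wang, J. Wei and S. Yan, On Lin--Ni's conjecture in convex domains, \emph{Proc. Lond. Math. Soc.} (3) 102 (2011), 1099--1126.

\bibitem{ZY} J. Q. Zhong and H. C. Yang, On the estimate of the first eigenvalue of a compact Riemannian manifold, \emph{Sci. Sinica Ser. A} 27 (1984), 1265--1273.
\end{thebibliography}
\end{document}
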